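\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\fp}{\operatorname{fp}}
\newcommand{\fpT}{\operatorname{fp}^{\mathrm{T}}}
\newcommand{\fpU}{\operatorname{fp}^{\mathrm{U}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1}}

\title{Amplifiers without Weights or Self-Loops\\ under Temperature Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process, a mutant of fitness $r>1$ competes with residents of fitness $1$ for the nodes of a graph.
The graph is an amplifier if the mutant takes over more often than in a well-mixed population.
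When mutations arise during reproduction, the first mutant is placed by \emph{temperature initialization}, which favors the nodes where it is most likely to be replaced.
The known amplifiers for this initialization rely on edge weights or self-loops.
We show that neither is needed: for every $r>1$ there are arbitrarily large simple undirected amplifiers, whose degrees are bounded and whose gain does not vanish with their size.
We then determine the optimum for small fitness advantages.
There is an $r_0>1$ such that, for $1<r\le r_0$, the supremum of the fixation probability over simple graphs with at least five nodes is exactly
$\frac{3r(r+1)}{2(2r+1)(r+2)}$.
This value exceeds $1/3$, whereas the well-mixed value $1-1/r$ tends to $0$ as $r\to1$.
Finally, when weights are allowed but self-loops are not, we show that the known upper bound $r/(r+1)$ is tight for every $r>1$.
\end{abstract}

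\section{Introduction}

Whether a beneficial mutation spreads through a population depends on who can replace whom.
Evolutionary graph theory~\citep{Lieberman2005} studies this dependence by running the Moran process~\citep{Moran1958} on a graph.
Each node holds one individual.
Individuals reproduce in proportion to their fitness, and each offspring replaces a random neighbor of its parent.
In a large complete graph, a single mutant of fitness $r>1$ takes over with probability about $1-1/r$.
Graphs that raise this \emph{fixation probability} are called \emph{amplifiers}.

Amplification depends on where the first mutant appears.
If its node is uniformly random, the fixation probability can approach $1$ on unweighted directed graphs~\citep{Galanis2017} and even on simple undirected graphs~\citep{Giakkoupis2016,Goldberg2019}.
If the mutation occurs during a reproduction event, the mutant appears at each node in proportion to the rate at which that node is replaced.
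This rate is called the \emph{temperature} of the node, and it is also the death rate of the new mutant.

Amplification is much harder under temperature initialization.
\citet{Adlam2015} showed that the star no longer amplifies, and they restored amplification by adding weights and self-loops.
\citet{Pavlogiannis2018} showed that with both features the fixation probability can approach $1$.
They also proved that it is at most $r/(r+1)$ without self-loops, and at most $1-1/(4r+2)$ without weights.
\citet{Allen2021} found weighted graphs that amplify weak selection.
Among the simple graphs on eight nodes, \citet{Tkadlec2019} found numerically, for $r=1.1$, that the complete graph is the best.
Thus, for large simple graphs, the optimum was known to lie between $1-1/r$ and $r/(r+1)$.
To our knowledge, no simple graph was known to amplify.
Do such amplifiers exist, and how strong can they be?

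\Paragraph{Our contributions.}
We answer the first question for all $r>1$, and the second on an interval of fitness values.
Let
\begin{equation}\label{eq:Phi}
\Phi(r)=\frac12\left(\frac{r}{2r+1}+\frac{r}{r+2}\right)=\frac{3r(r+1)}{2(2r+1)(r+2)} .
\end{equation}
This function is increasing, and $\Phi(1)=1/3$.

Our \emph{negative results} are that no single simple graph amplifies for all large $r$ (Section~\ref{sec:transient}), and that for $1<r\le r_0$ every simple graph with at least five nodes has fixation probability below $\Phi(r)$ (Section~\ref{sec:upper}).
Here $r_0>1$ is an absolute constant, which we do not optimize.

Our \emph{positive results} are two constructions.
The first gives, for every compact interval in $(1,\infty)$, arbitrarily large simple graphs of bounded degree that amplify on the whole interval (Section~\ref{sec:all}).
Their gain is small, but it is independent of the population size.
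The second is one family of simple graphs whose fixation probability is at least $\Phi(r)-o(1)$ for every $r>1$ (Section~\ref{sec:optimal}), so it is optimal for $r\le r_0$.
At $r=1.01$, for example, it achieves about $33.5\%$, against about $1\%$ for the complete graph.
A weighted version of the same family approaches $r/(r+1)$.

The proofs of three technical lemmas are in the Appendix.

\section{Preliminaries}

\subsection{The Moran Process}

\Paragraph{Population structure.}
Unless stated otherwise, $G=(V,E)$ is a connected simple undirected graph with $n\ge2$ nodes.
We write $N(v)$ for the set of neighbors of $v$, and we set $N[v]=N(v)\cup\{v\}$ and $d_v=|N(v)|$.
The \emph{temperature} of $v$ is
\[
T_v=\sum_{u\in N(v)}\frac1{d_u},\qquad\text{so that}\qquad \sum_{v\in V}T_v=n .
\]

\Paragraph{Dynamics.}
Mutants have fitness $r>1$ and residents have fitness $1$.
We use continuous time: the individual at $u$ places a copy of itself on each neighbor at rate $r/d_u$ if it is a mutant, and at rate $1/d_u$ otherwise.
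The sequence of reproduction events is the usual discrete Birth-death process, so the fixation probabilities are the same.
If the edges have weights $w_{uv}$, then $1/d_u$ is replaced by $w_{uv}/d_u$, where $d_u=\sum_v w_{uv}$.

Let $S_t$ be the set of mutant nodes at time $t$, and let $\Gen$ be the generator of this chain.
The chain is absorbed in $\emptyset$ or $V$ at a time $\tau$ of finite expectation.
We write $\fp_v$ for the probability that it is absorbed in $V$ when $S_0=\{v\}$.

\Paragraph{The dual process.}
We use the classical duality with branching and coalescing random walks (see, e.g., \citealp{Bramson1981}).
The state of the dual process is a nonempty set $\xi\subseteq V$ of \emph{occupied} nodes.
For every $v\in\xi$ and $u\in N(v)$ there are two transitions.
\begin{enumerate}
\item \emph{Move:} at rate $1/d_u$, the state becomes $(\xi\setminus\{v\})\cup\{u\}$.
\item \emph{Branch:} at rate $(r-1)/d_u$, the state becomes $\xi\cup\{u\}$.
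\end{enumerate}

\begin{lemma}[Duality]\label{lem:dual}
If $\xi$ is drawn from a stationary distribution of the dual process, then $\fp_v=\Pr[v\in\xi]$ for all $v$.
\end{lemma}
\begin{proof}
For each ordered pair of neighbors $(u,v)$, draw neutral arrows from $u$ to $v$ at rate $1/d_u$ and selective arrows at rate $(r-1)/d_u$.
At a neutral arrow, $v$ copies $u$.
At a selective arrow, $v$ copies $u$ only if $u$ is a mutant.
This generates the Moran process.
Tracing the arrows backward from a set $B$ at time $t$ generates the dual process, and $S_t$ meets $B$ exactly when the traced set meets $S_0$.
Take $S_0=\{v\}$, and draw $B$ independently from the stationary distribution.
Then $\Pr[S_t\cap B\ne\emptyset]=\Pr[v\in\xi]$ for all $t$.
Since $B$ is nonempty, the left side tends to $\fp_v$.
\end{proof}

\subsection{Amplification under Temperature Initialization}

The fixation probabilities under temperature and uniform initialization are
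\[
\fpT(G,r)=\frac1n\sum_{v\in V}T_v\fp_v,
\qquad
\fpU(G,r)=\frac1n\sum_{v\in V}\fp_v .
\]
On regular graphs both equal
\[
\fp(K_n,r)=\frac{1-1/r}{1-r^{-n}},
\]
by the isothermal theorem~\citep{Lieberman2005}.
We say that $G$ \emph{amplifies at $r$} if $\fpT(G,r)>\fp(K_n,r)$.

\Paragraph{The one-step bound.}
A lone mutant at $v$ reproduces at rate $r$ and dies at rate $T_v$.
Hence
\begin{equation}\label{eq:onestep}
\fp_v\le \frac{r}{r+T_v}
\qquad\text{and}\qquad
\fpT(G,r)\le\frac{r}{r+1},
\end{equation}
where the second inequality uses the concavity of $T\mapsto rT/(r+T)$.
This is the bound of \citet{Pavlogiannis2018}.
It holds for all weighted graphs without self-loops, directed or not.

\section{Negative Results}

We give two limits on what simple graphs can achieve.

\subsection{No Graph Amplifies at Every Fitness}\label{sec:transient}

The one-step bound already shows that an amplifier has to depend on the range of $r$.

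\begin{theorem}\label{thm:transient}
Every simple graph fails to amplify at all sufficiently large $r$.
\end{theorem}
\begin{proof}
Regular graphs never amplify.
If $G$ is not regular, some node of maximum degree has a neighbor of smaller degree, and so it has temperature above $1$.
Hence $\mu=\frac1n\sum_vT_v^2>1$.
By \eqref{eq:onestep},
\[
1-\fpT(G,r)\ge\frac1n\sum_v\frac{T_v^2}{r+T_v}\ge\frac{\mu}{r+n}.
\]
For large $r$ this exceeds $1/r$, which is at least $1-\fp(K_n,r)$.
\end{proof}

\subsection{A Sharp Upper Bound for Small Advantages}\label{sec:upper}

In this subsection $n\ge5$ and $\eps=r-1\in(0,1/8]$.
The constants in $O(\cdot)$ are absolute.
Probabilities refer to a stationary state $\xi$ of the dual process.
The stationary process enters and leaves any event at the same rate, and we call this the \emph{balance} of the event.

Let $f_v=|\xi\cap N(v)|/d_v$.
By Lemma~\ref{lem:dual}, the balance of $\{v\in\xi\}$ reads
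\begin{equation}\label{eq:vertex}
T_v\fp_v=r\,y_v,\qquad\text{where}\qquad y_v=\E[\one_{v\notin\xi}\,f_v]\le1 .
\end{equation}
For small $\eps$ the dual process rarely branches, so it must also rarely coalesce.
This keeps the occupied nodes apart, and it limits $y_v$ to about $1/3$ on average.
One local structure attains the limit, and we treat it separately.

\Paragraph{Pendant pairs.}
A \emph{pendant pair} consists of adjacent nodes $a,b$ with $d_a=1$ and $d_b=2$.
Its \emph{anchor} is the other neighbor $c$ of $b$.
Let $R$ be the set of nodes that lie in no pendant pair.
Since $n\ge5$, the pairs are disjoint, their anchors lie in $R$ and have degree at least $2$, and $R$ is nonempty.

Call a pair \emph{occupied} if $\xi$ meets it.
For each pair, let $p_a$, $p_b$ and $p_{ab}$ be the probabilities that $\xi\cap\{a,b\}$ equals $\{a\}$, $\{b\}$ and $\{a,b\}$, respectively.
Also set
\[
x=1/d_c\le 1/2,\qquad z=\Pr[c\in\xi\text{ and the pair is occupied}].
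\]
The values $x$ of the pairs with a given anchor sum to at most $1$.
In particular, $\sum_{\text{pairs}}x\le|R|$.

\begin{lemma}\label{lem:pair}
Every pendant pair satisfies
\begin{enumerate}
\item[(i)] $p_b\le1/3$ and $p_{ab}\le\eps+z/2$;
\item[(ii)] $x\,p_b=\frac r2(\fp_c-z)$;
\item[(iii)] $T_a\fp_a+T_b\fp_b\le 2\Phi(r)-\frac13x\,p_b+2\eps x+z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_a=1/2$ and $T_b=1+x$.
Let $q=p_a+p_b+p_{ab}$.
The balance of $\{a\in\xi\}$ gives $\fp_a=p_a+p_{ab}=2rp_b$.
Hence $q=(2r+1)p_b$, and $p_b\le1/3$.

The balance of $\{a,b\in\xi\}$ gives
\[
\left(\tfrac32+x\right)p_{ab}=\tfrac\eps2\,p_a+\eps\,p_b+\tfrac r2\,\Pr[a,c\in\xi,\ b\notin\xi].
\]
Substituting $p_a=2rp_b-p_{ab}$ yields $(r+2)p_{ab}\le2(r^2-1)p_b+rz$.
Thus $p_{ab}\le2\eps p_b+z/2$, which proves (i).
It also follows that
\[
T_a\fp_a=\frac{rq}{2r+1},\qquad \fp_b=p_b+p_{ab}\le\frac{rq}{r+2}+\frac z2 .
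\]

Claim (ii) is the balance of the event that the pair is occupied.
Since $\fp_c-z\le1-q$, it implies $1-q\ge2xp_b/r$.
As $2\Phi(r)\ge2/3$, we obtain
\begin{align*}
T_a\fp_a+T_b\fp_b
&\le2\Phi(r)\,q+\frac z2+x(p_b+p_{ab})\\
&\le2\Phi(r)-\left(\frac4{3r}-1\right)xp_b+\eps x+z .
\end{align*}
Now (iii) follows from $\frac4{3r}-1\ge\frac13-\frac43\eps$ and $p_b\le1/3$.
\end{proof}

The pairs may contain almost all nodes.
To get an exact bound, we therefore need error terms proportional to $|R|$ and not to $n$.
We obtain them by counting each occupied pair as one particle.
For $v\in R$, let $\gamma_v=\E[\one_{v\in\xi}\,f_v]$.

\begin{lemma}\label{lem:collisions}
$\sum_{v\in R}\gamma_v+\sum_{\text{\rm pairs}}z=O(\eps|R|)$.
\end{lemma}
\begin{proof}
Let $Z=\sum_{\text{pairs}}z$, and let $\Psi$ be $|\xi\cap R|$ plus the number of occupied pairs.
A transition changes $\Psi$ by at most $1$, and only three kinds of transition can increase it.
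\begin{enumerate}
\item A branching onto a node of $R$. These have total rate at most $\eps|R|$.
\item A branching from an anchor onto an unoccupied pair. For each pair, the rate is $\frac\eps2(\fp_c-z)\le\eps x$, by Lemma~\ref{lem:pair}(ii).
\item A move from $b$ to $c$ while $a$ is occupied. For each pair, the rate is $xp_{ab}\le\eps x+z/4$, by Lemma~\ref{lem:pair}(i).
\end{enumerate}
On the other hand, $\Psi$ decreases at every move from an anchor onto an occupied pair, and these have total rate $Z/2$.
It also decreases at every move between two occupied nodes of $R$.
Let $\Gamma$ be the total rate of those moves.
By stationarity,
\[
\Gamma+Z/2\le3\eps|R|+Z/4 .
\]
Finally, $\sum_{v\in R}\gamma_v=\Gamma+\sum_{\text{pairs}}x\,\Pr[b,c\in\xi]\le\Gamma+Z$.
\end{proof}

The next lemma says that the nodes of $R$ contribute strictly less than $1/3$ on average, apart from a term that the pairs pay for.

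\begin{lemma}\label{lem:rest}
$\displaystyle\sum_{v\in R}T_v\fp_v\le\left(\frac{31}{96}+O(\eps^{1/3})\right)|R|+\frac13\sum_{\text{\rm pairs}}x\,p_b$.
\end{lemma}

The idea is that two occupied neighbors of a node $v$ are likely to coalesce at $v$, unless one of the nodes involved has a very high temperature.
By Lemma~\ref{lem:collisions}, such coalescences are rare.
So a node of small degree typically sees at most one occupied node in $N[v]$, and a node of large degree typically has a small value of $f_v$.
The Appendix turns this into a case analysis by degree.

\begin{theorem}\label{thm:upper}
There is a constant $r_0>1$ such that $\fpT(G,r)<\Phi(r)$ for all $r\in(1,r_0]$ and all simple graphs $G$ with at least five nodes.
\end{theorem}
\begin{proof}
Sum Lemma~\ref{lem:pair}(iii) over the $(n-|R|)/2$ pairs, and add Lemma~\ref{lem:rest}.
The terms $xp_b/3$ cancel.
With Lemma~\ref{lem:collisions}, we get
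\[
n\cdot\fpT(G,r)\le\Phi(r)\,(n-|R|)+\left(\frac{31}{96}+O(\eps^{1/3})\right)|R| .
\]
We have $|R|\ge1$ and $31/96<1/3\le\Phi(r)$.
So the right side is less than $\Phi(r)\,n$ whenever $\eps$ is below an absolute constant.
\end{proof}

\section{Positive Results}

We now construct amplifiers, first for an arbitrary fitness and then with the optimal strength.

\subsection{Amplifiers for Every Fitness}\label{sec:all}

For $d\ge3$, let $\mathcal G_d$ be the class of connected graphs whose nodes split into two sets $A$ and $B$ of equal size such that
\begin{enumerate}
\item $A$ induces a disjoint union of cliques, each on $d$ nodes;
\item $B$ induces a $d$-regular triangle-free graph;
\item the edges between $A$ and $B$ form a perfect matching.
\end{enumerate}
The class contains a graph on $n$ nodes for every multiple $n$ of $4d$: let $B$ induce a connected $d$-regular bipartite graph.
Nodes in $A$ have degree $d$, and nodes in $B$ have degree $d+1$.
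Their temperatures are
\[
T_v=1-\theta\quad(v\in A),\qquad T_v=1+\theta\quad(v\in B),\qquad\text{where }\theta=\frac1{d(d+1)} .
\]

The cold half helps the mutants and the hot half hurts them, and the two effects almost cancel.
The triangles break the tie.
Mutants in a clique have more mutant neighbors, so a small group of them changes more slowly.
As a result, the mutants spend slightly more of their early history in the cold half.

Fix a compact interval $I\subset(1,\infty)$.
In this subsection the constants depend only on $I$, and all estimates are uniform over $r\in I$ and $G\in\mathcal G_d$.
For a set $S$ of nodes, let $e_A(S)$ and $e_B(S)$ be the numbers of edges inside $S\cap A$ and inside $S\cap B$.
Write $\E_v$ for the expectation when $S_0=\{v\}$, and define
\[
W_v=\E_v\int_0^\tau r^{-|S_t|}\bigl(e_A(S_t)-e_B(S_t)\bigr)\,dt .
\]

\begin{lemma}\label{lem:occupation}
There is a constant $\kappa_0>0$ such that the following hold for all sufficiently large $d$.
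\begin{enumerate}
\item[(i)] From any initial state and for $1\le k<n$, the expected time during which $|S_t|=k$ is $O(k)$.
\item[(ii)] $\frac1n\sum_vW_v\ge\kappa_0$.
\end{enumerate}
\end{lemma}

Part (ii) holds because, for large $d$, the number of mutants initially evolves in almost the same way in both halves.
Three mutants in a clique span three edges, while three mutants in $B$ span at most two.

\begin{theorem}\label{thm:all}
For every compact interval $I\subset(1,\infty)$ there are $\kappa>0$ and $d_0$ such that, for all $d\ge d_0$, all $G\in\mathcal G_d$ and all $r\in I$,
\[
\fpT(G,r)\ge\fp(K_n,r)+\frac{\kappa}{d^3}.
\]
The same bound holds for $\fpU(G,r)$.
\end{theorem}
\begin{proof}
On a regular graph, $r^{-|S_t|}$ is a martingale (see, e.g., \citealp{Monk2014}).
We compute its drift on $G$, and we evaluate that drift with a second test function.

For a state $S$, let $i=|S\cap A|$, $j=|S\cap B|$, $k=i+j$, $\Delta=i-j$ and $h=r^{-k}$.
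Let $e_\times$ be the number of matching edges inside $S$.
Give each ordered pair of neighbors $(u,v)$ the weight $1/d_u$.
The total weights from $S$ into $S\cap A$ and into $S\cap B$ are
\[
J_A=\frac{2e_A}{d}+\frac{e_\times}{d+1},\qquad J_B=\frac{2e_B}{d+1}+\frac{e_\times}{d}.
\]
The counts $i$ and $j$ increase at rates $rP_A$ and $rP_B$, and decrease at rates $Q_A$ and $Q_B$, where
\begin{align*}
P_A&=\frac{(d-1)i}{d}+\frac{j}{d+1}-J_A,& Q_A&=(1-\theta)i-J_A,\\
P_B&=\frac{dj}{d+1}+\frac id-J_B,& Q_B&=(1+\theta)j-J_B.
\end{align*}
It follows that
\begin{align*}
Q_A+Q_B-P_A-P_B&=-\theta\Delta,\\
P_A-P_B&=(1-\tfrac2d)\Delta-2\theta j-(J_A-J_B),\\
Q_A-Q_B&=\Delta-\theta k-(J_A-J_B),\\
J_A-J_B&=\tfrac2d(e_A-e_B)+O(\theta k^2).
\end{align*}
Applying the generator to $h$ and to $h\Delta$ gives
\begin{align}
\Gen h&=(r-1)h\,(Q_A+Q_B-P_A-P_B)=-(r-1)\theta\,h\Delta,\label{eq:Lh}\\
\Gen(h\Delta)&=h\bigl[-(r-1)\theta\Delta^2+(P_A-P_B)-r(Q_A-Q_B)\bigr]\notag\\
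&=h\Bigl[-\bigl(r-1+\tfrac2d\bigr)\Delta+\tfrac{2(r-1)}{d}(e_A-e_B)+O(\theta k^2)\Bigr].\label{eq:LhD}
\end{align}

Let $U_v=\E_v\int_0^\tau h\Delta\,dt$.
By Lemma~\ref{lem:occupation}(i),
\[
\E_v\int_0^\tau hk^2\,dt=O\Bigl(\sum_{k\ge1}k^3r^{-k}\Bigr)=O(1),
\]
and in particular $U_v=O(1)$.
Dynkin's formula applied to \eqref{eq:Lh} gives
$1-(1-r^{-n})\fp_v=1/r-(r-1)\theta U_v$.
Equivalently,
\begin{equation}\label{eq:exact}
\fp_v=\fp(K_n,r)+\frac{(r-1)\theta}{1-r^{-n}}\,U_v .
\end{equation}

Since $|A|=|B|$, the function $h\Delta$ vanishes in both absorbing states.
Dynkin's formula applied to \eqref{eq:LhD} therefore gives
\[
\bigl(r-1+\tfrac2d\bigr)U_v=\pm\frac1r+\frac{2(r-1)}{d}\,W_v+O(\theta),
\]
with the plus sign for $v\in A$ and the minus sign for $v\in B$.
The terms $\pm1/r$ cancel when we average over $v$.
As $\theta<d^{-2}$, Lemma~\ref{lem:occupation}(ii) yields $\frac1n\sum_vU_v\ge\kappa_0/d$ for large $d$.
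Weighting this average by $T_v=1\pm\theta$ changes it by $O(\theta)$, so
$\frac1n\sum_vT_vU_v\ge\kappa_0/(2d)$ for large $d$.
Substituting the two averages into \eqref{eq:exact} proves both claims.
\end{proof}

Fixing $d=d_0$ and letting $n$ grow gives amplifiers of bounded degree whose gain is bounded away from zero.
They also amplify under every mixture of temperature and uniform initialization.

\subsection{Optimal Amplifiers for Small Advantages}\label{sec:optimal}

To match Theorem~\ref{thm:upper}, we build a graph that consists almost entirely of pendant pairs.
We use the three-layer design of the undirected amplifiers for uniform initialization~\citep{Giakkoupis2016,Goldberg2019}, with pendant pairs in place of leaves.
A leaf on a node of high degree almost never receives the first mutant.
The two nodes of a pair send offspring to each other, so their temperatures are of constant order, and yet the pair as a whole is rarely invaded.

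For an integer $m\ge2$, the graph $H_m$ consists of
\begin{enumerate}
\item a \emph{core}, which is a clique on $m^3$ nodes;
\item $m^2$ \emph{anchors}, each adjacent to every core node;
\item $m^2$ pendant pairs attached to each anchor.
\end{enumerate}
It has $n=2m^4+m^3+m^2$ nodes.
For $\lambda\ge1$, let $H_m^\lambda$ be the same graph with weight $\lambda$ on the edge inside each pair and weight $1$ on all other edges.
Thus $H_m^1=H_m$.
In this subsection $r>1$ and $\lambda$ are fixed, and $m\to\infty$.

\begin{lemma}\label{lem:ignite}
On $H_m^\lambda$, the mutants fixate with probability $1-o(1)$, uniformly over all initial states in which both nodes of some pair are mutants.
\end{lemma}

The reason is a separation of time scales.
A mutant pair establishes the mutants in the core in time $O(m^2)$, while its anchor disturbs it only at rate $O(m^{-3})$.
The core then keeps its mutants for an exponentially long time, and the process is absorbed in polynomial expected time.

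\begin{theorem}\label{thm:lower}
Let $r>1$, $\lambda\ge1$ and $\alpha=\lambda/(\lambda+1)$. Then
\[
\liminf_{m\to\infty}\fpT(H_m^\lambda,r)\ge\frac12\left(\frac{\alpha r}{r+\alpha}+\frac{\alpha r}{\alpha r+1}\right).
\]
In particular, $\fpT(H_m,r)\ge\Phi(r)-o(1)$.
\end{theorem}
\begin{proof}
Consider a pair $a,b$.
All offspring of $a$ go to $b$, and an offspring of $b$ goes to $a$ with probability $\alpha$.
So $T_a=\alpha$ and $T_b\ge1$.
The anchor places offspring on $b$ at rate at most $r/m^3$.

Start with one mutant in the pair, and look at the first offspring placed on $a$ or $b$.
If the mutant starts at $a$, this event makes both nodes mutant with probability at least $r/(r+\alpha)-o(1)$.
If it starts at $b$, the probability is at least $\alpha r/(\alpha r+1)-o(1)$.
By Lemma~\ref{lem:ignite}, the same expressions bound $\fp_a$ and $\fp_b$ from below.
There are $(\frac12-o(1))n$ pairs, which gives the first claim.
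For $\lambda=1$ we have $\alpha=1/2$, and the bound becomes \eqref{eq:Phi}.
\end{proof}

We have $\Phi(r)>1-1/r$ exactly when $r^3+3r^2-6r-4<0$.
So for each $r\in(1,1.74]$, the graphs $H_m$ amplify at $r$ once $m$ is large.
Together with the upper bounds, Theorem~\ref{thm:lower} determines two optima.

\begin{corollary}\label{cor:exact}
Let $r_0$ be the constant of Theorem~\ref{thm:upper}.
\begin{enumerate}
\item[(i)] For $1<r\le r_0$, the supremum of $\fpT(G,r)$ over simple graphs with at least five nodes is $\Phi(r)$. It is not attained, and $\fpT(H_m,r)\to\Phi(r)$.
\item[(ii)] For every $r>1$ and every $n_0$, the supremum of $\fpT(G,r)$ over weighted graphs with no self-loops and at least $n_0$ nodes is $r/(r+1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), combine Theorems~\ref{thm:upper} and~\ref{thm:lower}.
For (ii), let $\lambda\to\infty$ in Theorem~\ref{thm:lower} and use \eqref{eq:onestep}.
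\end{proof}

\section{Conclusion}

Simple undirected graphs can amplify selection under temperature initialization at every fitness $r>1$.
For small advantages the optimal fixation probability is $\Phi(r)$, which stays above $1/3$ however small the advantage is.
We have not determined the optimum for larger $r$.
It cannot equal $\Phi(r)$ for all $r$, since $\Phi(r)<1-1/r$ when $r\ge1.75$.
How large can $r_0$ be, and which structures replace the pendant pairs beyond it?
How fast does the best possible gain over $1-1/r$ decay as $r\to\infty$?

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Let $L=\eps^{-1/3}\ge2$.
Call a node \emph{hot} if its temperature exceeds $L^2$, and \emph{cool} otherwise.
Since $T_v\le d_v$, all nodes of degree at most $3$ are cool.
In particular, all hot nodes lie in $R$.

\Paragraph{Hot nodes.}
For $w\in R$, let $T'_w=\sum_{u\in N(w)\cap R}1/d_u\le T_w$.
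Then $\sum_{w\in R}T'_w\le|R|$, and \eqref{eq:vertex} gives $\fp_w\le r/T_w$.
A hot node with $T'_w\le L$ thus has $T'_w\fp_w\le r/L$.
At most $|R|/L$ nodes have $T'_w>L$, and each of them has $T'_w\fp_w\le r$.
Hence
\begin{equation}\label{eq:hot}
\sum_{w\text{ hot}}T'_w\fp_w\le\frac{2r|R|}{L}.
\end{equation}
Each pair anchored at $w$ adds $1/2$ to $T_w$, and Lemma~\ref{lem:pair}(ii) gives $\fp_w/2\le xp_b+z/2$ for that pair.
The values $xp_b$ of these pairs sum to at most $1/3$.
Therefore
\[
T_w\fp_w\le\frac29+T'_w\fp_w+\sum_{\text{pairs at }w}\left(\frac{xp_b}{3}+\frac z2\right).
\]
Summing over hot nodes, and using \eqref{eq:hot} and Lemma~\ref{lem:collisions}, we get
\begin{equation}\label{eq:hotsum}
\sum_{w\text{ hot}}T_w\fp_w\le\frac29\,\#\{\text{hot nodes}\}+\frac13\sum_{\text{pairs}}xp_b+O(\eps^{1/3}|R|).
\end{equation}

\Paragraph{Error terms for cool nodes.}
Let $C$ be the set of cool nodes in $R$.
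For $v\in C$, let $g_v$ be the number of cool occupied neighbors of $v$, divided by $d_v$.
Define
\[
\delta_v=\gamma_v+\E[f_v-g_v]+\E\bigl[\one_{v\notin\xi}\,g_v(g_v-1/d_v)\bigr].
\]
All three terms are nonnegative.
Summed over $C$, the second term is at most the left side of \eqref{eq:hot}.

For the third term, let $w$ be a cool neighbor of $v$.
The process leaves the event $\{v,w\in\xi\}$ at rate $(T_v+T_w)\Pr[v,w\in\xi]$.
It enters the event whenever $w$ is occupied, $v$ is not, and another neighbor of $v$ moves to $v$.
The balance of the event gives
\[
\frac1{d_v}\sum_{w'\in N(v)\setminus\{w\}}\Pr[w,w'\in\xi,\ v\notin\xi]\le2L^2\,\Pr[v,w\in\xi].
\]
Summing over the cool neighbors $w$ and dividing by $d_v$ shows that the third term is at most $2L^2\gamma_v$.
By Lemma~\ref{lem:collisions},
\begin{equation}\label{eq:errors}
\sum_{v\in C}\delta_v=O\bigl((L^2\eps+1/L)\,|R|\bigr)=O(\eps^{1/3}|R|).
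\end{equation}

\Paragraph{Cool nodes of degree at least four.}
If $g_v>1/4$, then $v$ has at least two cool occupied neighbors, and so $g_v-1/d_v\ge g_v/2>1/8$.
Thus $g_v\le\frac14+8g_v(g_v-1/d_v)$ always holds, and $y_v\le\frac14+O(\delta_v)$.

\Paragraph{Cool nodes of degree at most three.}
Suppose that $N[v]$ contains two occupied nodes.
Then $v$ and a neighbor are occupied, or a hot neighbor is occupied, or two cool neighbors are occupied while $v$ is not.
Since $d_v\le3$, each of these events has probability $O(\delta_v)$.
With $\nu_v=\Pr[\xi\cap N[v]=\emptyset]$, it follows that
\[
d_vy_v=\E\bigl[\one_{v\notin\xi}\,|\xi\cap N(v)|\bigr]\le1-\fp_v-\nu_v+O(\delta_v).
\]
By \eqref{eq:vertex} we have $\fp_v\ge y_v/T_v$.
Hence
\begin{equation}\label{eq:lowdeg}
y_v\le(1-\nu_v)\,\frac{T_v}{d_vT_v+1}+O(\delta_v).
\end{equation}
The fraction is increasing in $T_v$.
A node of degree $2$ in $R$ has no neighbor of degree $1$, so the following cases are exhaustive.
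\begin{enumerate}
\item $d_v=1$. The neighbor of $v$ has degree at least $3$, because $v\in R$.
So $T_v\le1/3$ and $y_v\le\frac14+O(\delta_v)$.

\item $d_v=3$. Then $T_v\le3$ and $y_v\le\frac3{10}+O(\delta_v)$.

\item $d_v=2$, and some neighbor has degree at least $3$.
Then $T_v\le5/6$ and $y_v\le\frac5{16}+O(\delta_v)$.

\item $d_v=2$, and both neighbors $u,w$ have degree $2$.
Then $T_v=1$.
Let $u'$ and $w'$ be the other neighbors of $u$ and $w$.
They lie outside $N[v]$, since $G$ is not a triangle.
\begin{enumerate}
\item Suppose that $u'$ and $w'$ both have degree at most $2$.
The process leaves the event $\{\xi\cap N[v]=\emptyset\}$ at rate at most $r\nu_v\le2\nu_v$.
It enters this event at rate at least
\[
\tfrac12\,\Pr\bigl[\xi\cap N[v]\in\{\{u\},\{w\}\}\bigr]\ge y_v-O(\delta_v).
\]
So $\nu_v\ge y_v/2-O(\delta_v)$, and \eqref{eq:lowdeg} gives $y_v\le\frac27+O(\delta_v)$.

\item Otherwise, say $d_{u'}\ge3$.
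Here \eqref{eq:lowdeg} gives $y_v\le\frac13+O(\delta_v)$.
The node $u$ lies in $C$ and falls under Case~3, and $v$ is its only neighbor of degree $2$.
We group $v$ with $u$.
These groups are disjoint, and the average of the two bounds in a group is $\frac12(\frac13+\frac5{16})=\frac{31}{96}$.
\end{enumerate}
\end{enumerate}
For every node outside these groups, the bound is below $31/96$.
Since $T_v\fp_v=ry_v\le y_v+\eps$, the estimate \eqref{eq:errors} gives
\[
\sum_{v\in C}T_v\fp_v\le\frac{31}{96}\,|C|+O(\eps^{1/3}|R|).
\]
Adding \eqref{eq:hotsum} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:occupation}]
Let $s=(1+r)/2$, and take $d$ so large that $rd/(d+1)\ge s$ for all $r\in I$.

(i) Each edge between a mutant and a resident contributes at least $r/(d+1)$ to the rate at which $|S_t|$ increases, and at most $1/d$ to the rate at which it decreases.
The first rate is therefore at least $s$ times the second, and $s^{-|S_t|}$ is a supermartingale.
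Consequently, from size $K$ the process reaches a size $k<K$ with probability at most $s^{k-K}$.
So each visit to size $k$ is the last one with probability at least $\frac{s}{1+s}(1-\frac1s)$, and the expected number of visits is $O(1)$.

If $k\le d/2$, every mutant has at least $d/2$ resident neighbors, so the size changes at rate at least $1/3$.
If $k>d/2$, connectivity gives a rate of at least $1/(d+1)\ge1/(2k)$.
In both cases a visit lasts at most $3k$ in expectation.

(ii) Fix $K\ge4$, and let $\sigma$ be the first time at which $|S_t|\in\{0,K\}$.
At size $k$, the integrand of $W_v$ has absolute value at most $k^2r^{-k}$.
By (i) and the supermartingale bound, the time after $\sigma$ contributes at most
\[
\eta_K=O\Bigl(\sum_{k\ge1}k^3r^{-k}\min\{1,s^{k-K}\}\Bigr)
\]
in absolute value.
This bound does not depend on $d$ or $G$, and it tends to $0$ as $K\to\infty$, uniformly on $I$.

Let $Y_t$ be the chain that starts at $1$, goes from $k$ to $k+1$ at rate $rk$ and to $k-1$ at rate $k$, and is stopped at the first time $\sigma'$ at which it reaches $\{0,K\}$.
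Before $\sigma$, the rates of $|S_t|$ differ from those of $Y_t$ by $O(K^2/d)$, and mutants reproduce along matching edges at rate $O(K/d)$.
Also, $\E\sigma'$ is bounded in terms of $K$.
So we can couple the processes such that, with probability $1-o(1)$ as $d\to\infty$, we have $|S_t|=Y_t$ until $\sigma$ and no mutant reproduces along a matching edge until then.
If the coupling fails, the expected remaining contribution of either process is bounded independently of $d$; for $S_t$ this follows from (i).
Failures thus affect the expectations by $o(1)$.

Suppose that the coupling holds and that the current size is $k$.
If $v\in A$, the mutants lie in one clique, so $e_A-e_B=\binom k2$.
If $v\in B$, they lie in a triangle-free graph, so $e_A-e_B\ge-\binom k2+\one_{k=3}$.
Let
\[
M_K=\E\int_0^{\sigma'}r^{-Y_t}\binom{Y_t}{2}\,dt .
\]
With probability at least $1/4$ the first two steps of $Y$ go up.
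So $Y$ spends expected time at least $1/(12(r+1))$ at size $3$.
With $\beta=r^{-3}/(12(r+1))$, we obtain
\[
W_v\ge M_K-\eta_K-o(1)\quad(v\in A),\qquad
W_v\ge-M_K+\beta-\eta_K-o(1)\quad(v\in B).
\]
As $|A|=|B|$, the average of $W_v$ is at least $\beta/2-\eta_K-o(1)$.
Choosing $K$ large and then $d$ large proves the claim with $\kappa_0=\min_{r\in I}\beta/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ignite}]
Let $s=(1+r)/2$, and let $X$ be the number of mutants in the core.
Core nodes have degree $D=m^3+m^2-1$, and anchors have degree $m^3+m^2$.
Whatever the types outside the core are, $X$ increases at rate at least $rX(m^3-X)/D$, and it decreases at rate at most
\[
\frac{X(m^3-X)}{D}+\frac{Xm^2}{m^3+m^2}.
\]
For large $m$ and $1\le X\le m^2$, the rate of increase is thus at least $1/2$ and at least $s$ times the rate of decrease.
In this range, $s^{-X}$ is a supermartingale and $X$ has drift at least $(1-1/s)/2$.

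\Paragraph{From the pair to the core.}
Let $a,b$ be a mutant pair with anchor $c$.
Let $\sigma$ be the first time at which $X\ge m^2$ or $c$ places an offspring on $b$.
Until $\sigma$, both $a$ and $b$ remain mutants.
We claim that $\E\sigma=O(m^2)$.

Suppose that $X=0$ and that $\sigma$ has not yet occurred.
If $c$ is a resident, then $b$ makes it a mutant at rate at least $1/(\lambda+1)$.
If $c$ is a mutant, it places an offspring in the core at rate at least $1/2$, and it becomes a resident at rate at most $T_c\le m^2+1$.
Hence, within expected time $O(m^2)$, either $X$ becomes positive or $\sigma$ occurs.

Now suppose that $1\le X<m^2$.
By the drift bound, within expected time $O(m^2)$ either $X$ returns to $0$ or $\sigma$ occurs.
By the supermartingale bound, the return to $0$ comes first with probability at most $1/s$.
The expected number of these rounds is therefore $O(1)$, which proves the claim.

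The anchor places offspring on $b$ at rate at most $r/m^3$.
So the probability that this event causes $\sigma$ is at most $(r/m^3)\,\E\sigma=O(1/m)$.
With probability $1-o(1)$, the process reaches $X\ge m^2$.

\Paragraph{From the core to fixation.}
We bound the absorption time with the potential $\phi(S)=\sum_{v\in S}1/d_v$ of \citet{Diaz2014}.
For large $m$, all weighted degrees lie in $[1,n]$ and all edge weights are at least $1$.
So $0\le\phi\le n$, and in every non-absorbing state
\[
\Gen\phi(S)=(r-1)\sum_{u\in S,\ v\notin S}\frac{w_{uv}}{d_ud_v}\ge\frac{r-1}{n^2}.
\]
Hence $\E\tau\le n^3/(r-1)$ from every state.

Residents reproduce at total rate at most $n$.
So the expected number of steps of $X$ from $m^2$ to $m^2-1$ is at most $n^4/(r-1)$.
After each such step, $X$ reaches $0$ before returning to $m^2$ with probability at most $s^{1-m^2}$.
From any state with $X\ge m^2$, the extinction probability is thus at most
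\[
\frac{n^4\,s^{1-m^2}}{r-1}=o(1).\qedhere
\]
\end{proof}

\end{document}
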